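\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}

\title{Unobstructed deformations and moduli of the associative submanifold $A_3$ in the 7-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lotay found a homogeneous associative submanifold $A_3$ of $S^7$ which does not arise from other geometries, and Kawai proved that its infinitesimal deformations are unobstructed to second order. We show that they all extend to actual deformations, given by an explicit action of $\Spin(7,\C)$. All Jacobi fields of $A_3$ are integrable as well. Hence a Cayley current having the cone over $A_3$ as a multiplicity one tangent cone has a conical singularity.

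The resulting 34-dimensional family of embedded associative 3-spheres is doubly covered by $\Spin(7,\C)/{\rm GL}(2,\C)$. It is a whole connected component of the moduli space of centrally symmetric associative submanifolds, and is everywhere unobstructed in that class. Without the symmetry, a generic member is unobstructed, but some members are obstructed.
\end{abstract}

\section{Introduction}

An associative submanifold of a nearly parallel $G_2$-manifold is a minimal 3-submanifold whose cone is Cayley. Those in the round sphere $S^7$ are the models for isolated singularities of Cayley submanifolds. Their deformation operator $D$ has index $0$, so there is no general reason for an element of $\ker D$ to be \emph{unobstructed}, that is, tangent to a smooth family of associative submanifolds.

Lotay \cite{Lotay} classified the homogeneous associative submanifolds of $S^7$. One of them, called $A_3$, comes from none of the complex, special Lagrangian or nearly K\"ahler constructions. Kawai \cite{K1,K2} showed that $\ker D$ has dimension 34 on $A_3$, and that the $\Spin(7)$-action accounts for only 17 dimensions. The main theorem of \cite{K2} states that every element of $\ker D$ is unobstructed to second order. Whether these elements extend to actual deformations was left open there, with the suggestion that a group action might be responsible.

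We show that there is such an action. Let $f,l:\C\to\R^8\otimes\C$ be the two cubic polynomials in (\ref{eq:fl}). For $g\in{\rm SO}(8,\C)$, set
\begin{equation}\label{eq:Ag}
A(g)=\{x\in S^7;\ x\cdot gf(z)=x\cdot gl(z)=x\cdot gl'(z)=0\ \mbox{ for some } z\in\CP^1\}.
\end{equation}
Then $A(1)=A_3$. Every $A(g)$ is an embedded minimal 3-sphere, and it is associative if $g\in\Spin(7,\C)$ (Proposition \ref{prop:Ag}).

\begin{theorem}\label{thm:main}
All infinitesimal associative deformations of $A_3$ are unobstructed. The associative submanifolds close to $A_3$ form a manifold of dimension 34, and they are exactly the $A(g)$ with $g\in\Spin(7,\C)$ close to $1$.
\end{theorem}

The same construction also gives all minimal deformations.

\begin{theorem}\label{thm:minimal}
All Jacobi fields of $A_3$ are integrable. The minimal submanifolds of $S^7$ close to $A_3$ form a manifold of dimension 46, and they are exactly the $A(g)$ with $g\in{\rm SO}(8,\C)$ close to $1$.
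\end{theorem}

This yields the following analogue of \cite[Theorem 1.1]{Lstab}, which was anticipated in \cite{K2}.

\begin{corollary}\label{cor:cone}
Let $T$ be a Cayley integral current in a manifold with a torsion-free $\Spin(7)$-structure. If the cone over $A_3$ is a multiplicity one tangent cone of $T$ at an interior point, then $T$ has a conical singularity there, in the sense of Theorem \ref{thm:AA}.
\end{corollary}

It is natural to ask next how the family behaves far from $A_3$. Let $\cM$ be the space of compact connected embedded associative submanifolds of $S^7$, with the $C^\infty$ topology. Let $\cM^{\rm sym}\subset\cM$ consist of those with $A=-A$, and set $\cA=\{A(g);\ g\in\Spin(7,\C)\}$.

\begin{theorem}\label{thm:global}
The set $\cA$ is closed in $\cM$. It is a manifold of dimension 34, doubly covered by $\Spin(7,\C)/{\rm GL}(2,\C)$. Moreover:
\begin{enumerate}
\item $\cA$ is a connected component of $\cM^{\rm sym}$. On every member of $\cA$, all infinitesimal associative deformations invariant under $-1$ are unobstructed.
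\item Outside a proper real analytic subset of $\cA$, all infinitesimal associative deformations are unobstructed, and $\cA$ coincides locally with $\cM$.
\item Some member of $\cA$ has an obstructed infinitesimal associative deformation.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:main} does not extend to every member of the family. We do not know whether $\cA$ is also a connected component of $\cM$. Other associative submanifolds can accumulate on $\cA$ only along the subset in 2, and they cannot be centrally symmetric. Like $A_3$, no member of $\cA$ arises from other geometries (Remark \ref{rem:new}).

\begin{remark}
The $A(g)$ are ruled by great circles. The associative ones therefore fall under Fox's description of ruled Cayley cones by pseudoholomorphic curves \cite{Fox}; see also \cite{Lotay}. Other ruled examples appear in \cite{BM1,DV}. Deforming a minimal object by letting a complex group act on a horizontal holomorphic curve is a classical idea for minimal 2-spheres \cite{Calabi,Barbosa,BR}. Ball and Madnick \cite{BM2} recently showed that it gives all Jacobi fields of the Bor\r{u}vka spheres. Step 2 of Proposition \ref{prop:odd} is in the spirit of Calabi's vanishing argument, which Lemaire and Wood \cite{LW} applied to Jacobi fields along harmonic 2-spheres.
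\end{remark}

Sections 2 and 3 collect what we need about $\Spin(7)$ geometry and deformation theory. In Section 4 we construct $A(g)$ and prove Theorems \ref{thm:main} and \ref{thm:minimal}. In Section 5 we prove Theorem \ref{thm:global}. Two computations with representations of ${\rm SU}(2)$ are in the appendices.

\medskip
\noindent{\bf Notation}: A dot denotes the complex \emph{bilinear} extension of the Euclidean inner product to $\C^8=\R^8\otimes\C$ and to $\Lambda^2\C^8$. The symbol $\perp$ refers to this product, and $|y|^2=y\cdot\bar y$. A subspace $W$ is isotropic if $W\subset W^\perp$; it then contains no nonzero real vector. We identify $\Lambda^2\C^8$ with $\mathfrak{so}(8,\C)$ by $(a\wedge b)y=(a\cdot y)b-(b\cdot y)a$. We write $G=\Spin(7,\C)\subset{\rm SO}(8,\C)$, $\partial=\partial/\partial z$, and use a prime for $\partial$ on holomorphic functions. Dimensions of kernels and of moduli spaces are real unless stated otherwise.

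\section{$G_2$ and $\Spin(7)$ geometry}

The group $\Spin(7)$ is the stabilizer of the self-dual 4-form $\Phi_0=\frac12\omega_0^2+{\rm Re}\,\Omega_0$ on $\R^8=\C^4$. An oriented 4-plane is {\bf Cayley} if $\Phi_0$ restricts to its volume form. The Cayley planes form one $\Spin(7)$-orbit, of dimension 12 \cite{HL}. The form $\Phi_0$ induces the nearly parallel $G_2$-structure of $S^7$, and a 3-submanifold of $S^7$ is {\bf associative} exactly when its cone is Cayley.

For the orthogonal decomposition $\Lambda^2\R^8=\Lambda^2_7\oplus\spin(7)$ and $\alpha=\alpha_7+\alpha_{21}$, we have
\begin{equation}\label{eq:Phi}
\langle\Phi_0,\alpha\wedge\alpha\rangle=3|\alpha_7|^2-|\alpha_{21}|^2 .
\end{equation}
In particular, an orthogonal map which preserves $\Lambda^2_7$ lies in $\Spin(7)$.

\begin{lemma}\label{lem:Cayley}
Let $\nu\subset\C^8$ be an isotropic 2-plane with $\Lambda^2\nu\subset\spin(7,\C)$. Then $\R^8\cap\nu^\perp$ is Cayley for one of its orientations.
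\end{lemma}

\begin{proof}
Write $\nu=\spn(v_1+iv_2,\,v_3+iv_4)$ with $v_j$ real and orthonormal. Then $\alpha=v_1\wedge v_3-v_2\wedge v_4$ lies in $\spin(7)$, and (\ref{eq:Phi}) gives $\Phi_0(v_1,v_2,v_3,v_4)=-1$. Now use the self-duality of $\Phi_0$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $T$ be a Cayley plane and $N=T^\perp$. The space $\Lambda^2_7\cap(T\wedge N)$ has dimension 4. A linear map $B:T\to N$ is tangent to the set of Cayley planes if and only if $\sum B(t_i)\cdot n_i=0$ for every element $\sum t_i\wedge n_i$ of this space.
\end{lemma}

\begin{proof}
The tangent space of the orbit is the projection of $\spin(7)$ to the 16-dimensional space $T\wedge N$. Its orthogonal complement there is $\Lambda^2_7\cap(T\wedge N)$.
\end{proof}

\section{Deformations of associative submanifolds}

\subsection{Infinitesimal deformations}

Let $A\in\cM$. Its infinitesimal associative deformations form the kernel of the elliptic self-adjoint operator
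$$DV=\sum_{i=1}^3X_i\times\nabla^\perp_{X_i}V+V$$
on normal vector fields, where $\{X_i\}$ is an orthonormal frame of $TA$ \cite[Section 3.1]{K2}. Equivalently, extend $V$ to the cone with homogeneity one. Then $DV=0$ means that the normal part of $dV$ satisfies the condition of Lemma \ref{lem:tangent} at every point.

By \cite[Section 3]{K1}, whose operator is our $D-1$, the Jacobi operator of $A$ is $\mathcal J=D(D-4)$. Hence
\begin{equation}\label{eq:Jacobi}
\ker\mathcal J=\ker D\oplus\ker(D-4).
\end{equation}

If $A=-A$, we call $V$ {\bf odd} if $V(-x)=-V(x)$, and {\bf even} if $V(-x)=V(x)$. The odd fields are those invariant under $-1\in\Spin(7)$. The operator $D$ preserves both classes.

\subsection{Unobstructed deformations}

The following consequences of the Kuranishi model are standard.

\begin{lemma}\label{lem:Kur}
Let $A\in\cM$.
\begin{enumerate}
\item Suppose that a smooth family of associative submanifolds through $A$ has variation fields filling $\ker D$. Then all elements of $\ker D$ are unobstructed, and near $A$ the space $\cM$ is a manifold of dimension $\dim\ker D$ consisting of members of the family. The same holds for $\cM^{\rm sym}$ and the odd part of $\ker D$, and for minimal submanifolds and $\ker\mathcal J$.
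\item If all elements of $\ker D$ are unobstructed, then $\dim\ker D$ is constant on a neighborhood of $A$ in $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lyapunov--Schmidt reduction, the $L^2$ projection to $\ker D$ identifies a neighborhood of $A$ in $\cM$ with the zero set of a real analytic map $\Psi$, defined near $0\in\ker D$ (see \cite[Section 3.2]{K2}). In case 1 the family projects submersively to $\ker D$, so $\Psi=0$ and the claims follow. The proof for minimal submanifolds is the same. For $\cM^{\rm sym}$, work in $\R P^7$.

In case 2, the lowest order term of $\Psi$ vanishes on every vector, so again $\Psi=0$. Then $\cM$ is a manifold of dimension $\dim\ker D$ near $A$, and the kernel on each nearby member has at least this dimension. The opposite inequality is upper semicontinuity.
\end{proof}

We also quote the following result; see \cite[Section 6]{Joyce} for an account in the calibrated setting.

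\begin{theorem}[\cite{AA,AS}]\label{thm:AA}
Let $T$ be a minimal integral current in a Riemannian manifold. Suppose that a tangent cone $C$ at an interior point has multiplicity one, that its link is a compact embedded submanifold, and that every Jacobi field of the link is tangent to a family of minimal submanifolds of the sphere. Then $C$ is the unique tangent cone. In normal coordinates, $T$ is near that point the graph of a normal field $v$ on $C$ with $|v|+r|\nabla v|=O(r^{1+\alpha})$ for some $\alpha>0$, where $r$ is the distance to the vertex.
\end{theorem}

\section{Associative submanifolds in $S^7$}

\subsection{Two twisted cubics}

Let $\rho_3:{\rm SU}(2)\to{\rm SU}(4)\subset\Spin(7)$ be the irreducible representation in \cite[Section 4]{K2}. By definition,
$$A_3=\rho_3({\rm SU}(2))\,p_0\cong S^3,\qquad p_0=\tfrac1{\sqrt2}\,{}^t(0,1,i,0).$$
By \cite[Appendix C]{K2}, the complex structure $J(z_1,z_2,z_3,z_4)=(\bar z_4,-\bar z_3,\bar z_2,-\bar z_1)$ of $\R^8$ commutes with $\rho_3$ and lies in $\spin(7)$. The element $E=(\rho_3)_*\,{\rm diag}(i,-i)$ satisfies $Ep_0=Jp_0$.

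Let $U\subset\C^8$ be the $i$-eigenspace of $J$. It is an irreducible representation of ${\rm SU}(2)$, and $\C^8=U\oplus\bar U$ with $U$ isotropic. Choose a unitary basis $u_0,\dots,u_3$ of $U$ and $Y\in(\rho_3)_*\mathfrak{sl}(2,\C)$ with
$$Eu_j=i(3-2j)u_j,\qquad Yu_0=\sqrt3u_1,\quad Yu_1=2u_2,\quad Yu_2=\sqrt3u_3,\quad Yu_3=0 .$$
Thus $u_j\cdot u_k=0$ and $u_j\cdot\bar u_k=\delta_{jk}$. The next lemma is proved in Appendix \ref{app:basis}.

\begin{lemma}\label{lem:basis}
A basis of $\Lambda^2_7\otimes\C$ is given by $\Xi_0,\Xi_1,\Xi_2,\Xi_3,\bar\Xi_1,\bar\Xi_2,\bar\Xi_3$, where
\begin{align*}
\Xi_0&=u_0\wedge\bar u_0-u_1\wedge\bar u_1-u_2\wedge\bar u_2+u_3\wedge\bar u_3,&
\Xi_1&=u_0\wedge\bar u_2+u_1\wedge\bar u_3,\\
\Xi_2&=u_0\wedge\bar u_1-u_2\wedge\bar u_3,&
\Xi_3&=\bar u_0\wedge\bar u_3-\bar u_1\wedge\bar u_2 .
\end{align*}
\end{lemma}

Pairing with this basis, we find
\begin{equation}\label{eq:ann}
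\begin{aligned}
\bar u_3\wedge y\in\spin(7,\C)&\iff y\in\spn(\bar u_3,\bar u_2,\bar u_1,u_0),\\
\bar u_2\wedge y\in\spin(7,\C)&\iff y\in\spn(\bar u_3,\bar u_2,\bar u_0,u_1).
\end{aligned}
\end{equation}
The real orthogonal map $\tau$ exchanging $u_j$ and $\bar u_j$ preserves $\Lambda^2_7$, so $\tau\in\Spin(7)$. Now set
\begin{equation}\label{eq:fl}
\begin{aligned}
f(z)&=e^{zY}u_0=u_0+\sqrt3zu_1+\sqrt3z^2u_2+z^3u_3,\\
l(z)&=e^{zY}\bar u_3=\bar u_3-\sqrt3z\bar u_2+\sqrt3z^2\bar u_1-z^3\bar u_0 .
\end{aligned}
\end{equation}
Then $f(z)\cdot l(\zeta)=(z-\zeta)^3$. It follows that $I_0(z)=\spn(f,l,l')$ is an isotropic 3-plane, that $I_0^\perp=\spn(f,f',l,l',l'')$, and that $f'\cdot l''=6$. The two maximal isotropic spaces containing $I_0$ are $I_0+\C f'$ and $I_0+\C l''$.

We regard $f$ and $l$ as sections of $\C^8\otimes\cO(3)$ over $\CP^1$, so that $I_0$ is also defined at $\infty$. The planes $I_0(z)$ are permuted by
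$$H=\rho_3({\rm SL}(2,\C))\exp(\C J)\cong{\rm GL}(2,\C),$$
whose Lie algebra we denote by $\mathfrak h$.

\begin{lemma}\label{lem:beta}
An element $\beta\in\Lambda^2\bar U$ satisfies $\beta f(z)\in I_0(z)$ for all $z$ if and only if $\beta\in\C\Xi_3$.
\end{lemma}

\begin{proof}
We have $\Xi_3f=l$. Conversely, if $\beta f\in I_0\cap\bar U=\spn(l,l')$, then the polynomial $\beta f(z)\cdot f(\zeta)$ is divisible by $(z-\zeta)^2$. It is antisymmetric and of degree at most 3 in each variable, so it is a constant multiple of $(z-\zeta)^3$. This determines $\beta$ up to scale.
\end{proof}

\subsection{The submanifolds $A(g)$}

Fix $g\in{\rm SO}(8,\C)$ and write
$$F=gf,\qquad L=gl,\qquad I=gI_0,\qquad \Pi_z=\R^8\cap I(z)^\perp .$$
Each $\Pi_z$ is a real 2-plane, and
$$\C^8=I\oplus\Pi^\C\oplus\bar I,\qquad I^\perp=I\oplus\Pi^\C .$$
The cone $C(g)$ over $A(g)$ is the union of the {\bf rulings} $\Pi_z\setminus\{0\}$. For $x\in\Pi_z$, set
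$$p=x\cdot F'(z),\qquad q=x\cdot L''(z).$$
These are linear coordinates on $\Pi_z^\C\cong I^\perp/I$. Neither vanishes at a real $x\ne0$, because $I+\C F'$ and $I+\C L''$ are maximal isotropic. In the chart at $\infty$, we see that $q$ transforms as a section of $\cO(-1)$, and $qF-pL'$ modulo $L$ as a section of $(\C^8/\C L)\otimes\cO(2)$.

\begin{proposition}\label{prop:Ag}
We have $A(1)=A_3$. Every $A(g)$ is an embedded minimal 3-sphere with $A(g)=-A(g)$, depending smoothly on $g$. Its complexified normal space at $x$ is $\nu\oplus\bar\nu$, where $\nu=\spn(L,\,qF-pL')$. If $g\in G$, then $A(g)$ is associative.
\end{proposition}

\begin{proof}
For $g=1$ we have $\Pi_0^\C=\spn(u_1,\bar u_1)$. This plane contains $p_0$ because $Ep_0=Jp_0$. The group $\exp(\R E)$ rotates $\Pi_0$, and ${\rm SU}(2)$ permutes the $\Pi_z$ transitively. Hence $A(1)=A_3$.

If $z\ne\zeta$, then $I(z)+I(\zeta)\supset g\bar U$. So $\Pi_z\cap\Pi_\zeta$ lies in the isotropic space $g\bar U$ and is zero. Let $\xi$ be the velocity in $\R^8$ of a curve $(z,x)$ with $0\neq x\in\Pi_z$. For a holomorphic section $y$ of $I$,
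\begin{equation}\label{eq:tan}
\xi\cdot y+(x\cdot y')\,\dot z=0 .
\end{equation}
Taking $y=L'$ gives $\dot z=-\xi\cdot L'/q$. Hence the unit circle bundle of $\Pi$ is embedded in $S^7$. It is a 3-sphere because ${\rm SO}(8,\C)$ is connected. By (\ref{eq:tan}), the vectors $y\in I$ with $x\cdot y'=0$ are normal, and they form the plane $\nu$.

Extend $n\in\nu$ to a holomorphic section of $I$, and differentiate $x\cdot n=0$ twice along a geodesic of $C(g)$. The second fundamental form is then given by
\begin{equation}\label{eq:II}
\II(\xi,\xi)\cdot n=-2(\xi\cdot n')\,dz(\xi)-(x\cdot n'')\,dz(\xi)^2 .
\end{equation}
The complex gradient $\gamma$ of $z$ is the tangential part of $-L'/q$. Since $L'\perp\nu$, the normal part of $L'$ lies in $\nu$, and so $\gamma\in I$. The trace of (\ref{eq:II}) is $-2\gamma\cdot n'-(x\cdot n'')\,\gamma\cdot\gamma$. It vanishes because $n'\in I^\perp$. Thus $A(g)$ is minimal.

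Finally, $l\wedge I_0\subset\spin(7,\C)$ by (\ref{eq:ann}) and ${\rm SL}(2,\C)$-equivariance. If $g\in G$, it follows that
\begin{equation}\label{eq:LI}
L\wedge I\subset\spin(7,\C).
\end{equation}
So $C(g)$ is Cayley by Lemma \ref{lem:Cayley}.
\end{proof}

\begin{lemma}\label{lem:II}
A real tangent vector $\xi$ of $C(g)$ at $x$ satisfies $\II(\xi,\xi)=0$ only if $\xi\in\Pi_z$. If $x,\xi$ is a basis of $\Pi_z$, then the complex normal vectors $n$ with $\II(\xi,\cdot)\cdot n=0$ form $\spn(L,\bar L)$.
\end{lemma}

\begin{proof}
By (\ref{eq:tan}) and (\ref{eq:II}), we have $\II\cdot L=q\,dz^2$. This gives the first claim. For the second, let $\xi\in\Pi_z$. Then $\II(\xi,\cdot)\cdot L=0$ and
$$\II(\xi,\cdot)\cdot(qF-pL')=\big(p(x)q(\xi)-q(x)p(\xi)\big)\,dz\ne0 .$$
Now use these formulas, their conjugates, and the independence of $dz$ and $d\bar z$.
\end{proof}

\begin{remark}\label{rem:new}
The proof shows that the values of $\II$ span the normal space, and that $\II(\xi,\cdot)\ne0$ for every nonzero $\xi$ tangent to $A(g)$. The first property fails for Legendrian submanifolds and for submanifolds of a totally geodesic $S^6$. The second fails for Hopf lifts of holomorphic curves and for sine cones. So no $A(g)$ is of any of these types.
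\end{remark}

Let $Z$ be the complex vector field on $C(g)$ which is orthogonal to the rulings and satisfies $Zz=1$, $Z\bar z=0$. It is the horizontal lift of $\partial$ for the natural metric connection on $\Pi$. Set $m=-\bar Zx$. Differentiating $x\cdot y=x\cdot\bar y=0$ for holomorphic sections $y$ of $I$, we obtain $m\in I$ and
\begin{equation}\label{eq:m}
m\cdot\bar L=0,\qquad m\cdot\bar F=\bar p,\qquad m\cdot\overline{L'}=\bar q .
\end{equation}
As $x$ varies in $\Pi_z$, the vectors $m$ therefore span a complement of $\C L$ in $I$.

\begin{lemma}\label{lem:hol}
Let $h$ be a local holomorphic $\C^8$-valued function with $h\cdot L=0$ and $h(z)\perp\Pi_z$ for all $z$. Then $h(z)\in I(z)$.
\end{lemma}

\begin{proof}
Applying $\bar Z$ to $x\cdot h=0$ gives $m\cdot h=0$. So $h$ is orthogonal to $I\oplus\Pi^\C=I^\perp$.
\end{proof}

\begin{proposition}\label{prop:stab}
\begin{enumerate}
\item Let $g\in{\rm SO}(8,\C)$ and $X\in\mathfrak{so}(8,\C)$. The normal variation field of $A(ge^{tX})$ at $t=0$ vanishes if and only if $X\in\mathfrak h\oplus\C\Xi_3$.
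\item Let $g,\tilde g\in G$. Then $A(g)=A(\tilde g)$ if and only if $\tilde g\in gH\cup\bar g\tau H$. These two cosets are distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The elements of $\mathfrak h\oplus\C\Xi_3$ generate maps which permute the $I_0(z)$, so their variation fields vanish. In general, set $\hat X=gXg^{-1}$. The variation field $V$ satisfies $V\cdot n=-x\cdot\hat Xn$ for $n\in\nu$. Suppose that $V=0$.

Taking $n=L$, Lemma \ref{lem:hol} gives $\hat XL=\alpha_1L+\alpha_2L'+\alpha_3F$ with $\alpha_j$ holomorphic. Taking $n=qF-pL'$, we then get
$$q\,(x\cdot\hat XF)=p\,(\alpha_2q+\alpha_3p).$$
This is an identity of quadratic forms on $\Pi_z^\C$. Hence $\alpha_3=0$ and $\hat XF-\alpha_2F'\perp\Pi$. Also $(\hat XF-\alpha_2F')\cdot L=-F\cdot\hat XL=0$. By Lemma \ref{lem:hol} again,
$$Xl=\alpha_1l+\alpha_2l',\qquad Xf-\alpha_2f'\in I_0 .$$
The first equation says that $X$ preserves $\bar U$ and is an infinitesimal automorphism of the twisted cubic $[l]$. Subtracting an element of $\mathfrak h$, we may therefore assume $X\bar U=0$. Then $X\in\Lambda^2\bar U$ and $\alpha_2=0$, and Lemma \ref{lem:beta} applies.

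2. We have $\bar g\tau I_0(z)=\overline{gI_0(\bar z)}$. So $A(\bar g\tau)=A(g)$, with the lines $\C L$ and $\C\bar L$ exchanged. The cosets differ because $\bar g\tau\bar U$ is the conjugate of the isotropic space $g\bar U$.

Suppose that $A(g)=A(\tilde g)$. By Lemma \ref{lem:II}, the submanifold determines its rulings and the unordered pair of isotropic lines $\{\C L,\C\bar L\}$ at each point. After replacing $g$ by $\bar g\tau$ if necessary, we may assume that $g$ and $\tilde g$ give the same line $\C L$ everywhere. The twisted cubics $[gl]$ and $[\tilde gl]$ then have the same image. Multiplying $\tilde g$ by an element of $H$, we arrange $\tilde gl=gl$. Now $g$ and $\tilde g$ give the same $\Pi_z$ for each $z$, and Lemma \ref{lem:hol} shows that $\tilde gf\in I$.

Since $g^{-1}\tilde g$ is the identity on $\bar U$, it equals $1+\beta$ with $\beta\in\Lambda^2\bar U$. By Lemma \ref{lem:beta}, $\beta\in\C\Xi_3$. On the other hand, $\beta$ is the logarithm of a unipotent element of $G$, so $\beta\in\spin(7,\C)$. Hence $\beta=0$.
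\end{proof}

\subsection{Deformations of $A_3$}

The following lemma is proved in Appendix \ref{app:spec}. Its first half is due to Kawai \cite{K1}.

\begin{lemma}\label{lem:spec}
On $A_3$ we have $\dim\ker D=34$ and $\dim\ker(D-4)=12$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:minimal}]
By Propositions \ref{prop:Ag} and \ref{prop:stab}, the variation fields of the family $A(g)$ give injective real linear maps
$$\spin(7,\C)/\mathfrak h\to\ker D,\qquad \mathfrak{so}(8,\C)/(\mathfrak h\oplus\C\Xi_3)\to\ker\mathcal J .$$
The domains have dimensions $2(21-4)=34$ and $2(28-5)=46$. By Lemma \ref{lem:spec} and (\ref{eq:Jacobi}), both maps are isomorphisms. Now apply Lemma \ref{lem:Kur}.
\end{proof}

Corollary \ref{cor:cone} follows from Theorems \ref{thm:minimal} and \ref{thm:AA}, since Cayley currents are minimal.

\section{The moduli space far from $A_3$}

In this section $g\in G$.

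\subsection{Limits of the family}

\begin{proposition}\label{prop:closed}
If $A(g_i)$ converges to $A$ in $\cM$, then a subsequence of $g_iH$ converges in $G/H$.
\end{proposition}

\begin{proof}
The limit $A$ is a real analytic 3-sphere. Volume is constant in a connected family of minimal submanifolds, so $A$ has the volume of $A_3$. This is $14\pi^2$, as one reads from the frame in Appendix \ref{app:spec}. In particular $A$ is not totally geodesic. We pass to subsequences freely.

The stabilizer $P\subset G$ of the eigenspace $\bar U$ of $J$ is parabolic, so $G=\Spin(7)P$. Since $\Spin(7)$ is compact, we may assume $g_i\in P$. Write
$$g_i=s_i(1+\beta_i),$$
where $s_i$ commutes with $J$ and $\beta_i\in\Lambda^2\bar U\cap\spin(7,\C)$. By Lemma \ref{lem:basis}, restriction to $\bar U$ identifies the centralizer of $J$ in $G$ with the conformal symplectic group of $\omega(y_1,y_2)=(y_1\wedge y_2)\cdot\bar\Xi_3$.

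After reparametrization, the curves $[g_il]$ converge off a finite set to a nonconstant rational curve: if their derivatives are unbounded, rescale at points where they are largest. Multiplying $g_i$ by elements of $H$, we may thus assume that $g_il$ converges to a polynomial $L_\infty$ with $[L_\infty]$ nonconstant. By (\ref{eq:LI}), $\omega(L_\infty,L_\infty')=0$.

The values of $L_\infty$ cannot span a 3-dimensional space. Indeed, modulo the kernel of $\omega$ on that space, $L_\infty$ and $L'_\infty$ would be proportional, and the span would have dimension at most 2. So the values span either a Lagrangian plane or $\bar U$.

Suppose that they span a Lagrangian plane $\nu_0$. Acting by ${\rm Sp}(2)\subset\Spin(7)$, we may assume $\nu_0=\spn(\bar u_2,\bar u_3)$. The curves $g_iI_0$ have bounded degree. They therefore converge off a finite set to a holomorphic curve $I_\infty$ of isotropic 3-planes with
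$$I_\infty'\subset I_\infty^\perp,\qquad \nu_0\subset I_\infty,\qquad L_\infty\wedge I_\infty\subset\spin(7,\C).$$
If $I_\infty$ were constant, then $\nu_0\wedge I_\infty\subset\spin(7,\C)$, and (\ref{eq:ann}) would give $I_\infty\subset\nu_0$. So it is not constant. Hence $x\cdot y'\ne0$ for some $z$, some real $x\perp I_\infty(z)$ and some section $y$ of $I_\infty$. By (\ref{eq:tan}), the circles $S^7\cap I_\infty(z)^\perp$ then sweep out a set containing an open piece of the great sphere $S^7\cap\nu_0^\perp$. These circles lie in $A$, so $A$ is this great sphere by analyticity. This is a contradiction.

Thus the values of $L_\infty$ span $\bar U$, and $s_i$ converges to some $s\in G$. It remains to bound $\beta_i$. Suppose that $|\beta_i|\to\infty$ and $\beta_i/|\beta_i|\to\beta$. Since $\beta f\cdot f=0$, we have $\beta f\in\spn(l,l',l'')$. By Lemma \ref{lem:beta}, $\beta f\notin\spn(l,l')$ for generic $z$. For such $z$, the plane $g_iI_0(z)$ converges to $s\,\spn(l,l',l'')$, whose real orthogonal complement is ${\rm Re}(\C\,sf(z))$. So $A$ contains, and hence equals, the Hopf lift of the twisted cubic $[sf]\subset P(U)$. This lift has fundamental group $\mathbb Z_3$, again a contradiction.
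\end{proof}

\subsection{The linearized equation on $A(g)$}

We first choose a moving frame. The element $-i(E-\frac32J)\in\spin(7,\C)$ has simple real eigenvalues. The four largest belong to $\bar u_3,\bar u_2,u_0,\bar u_1$, in this order, and its top eigenspace in $\Lambda^2_7\otimes\C$ is $\C\Xi_1$. Let $Q\subset G$ be the parabolic subgroup it defines. Then $Q$ preserves the flag spanned by these four vectors and the line $\C\Xi_1$.

Since $G=\Spin(7)Q$, locally $ge^{zY}\in k(z)Q$ for a smooth map $k$ to $\Spin(7)$. Set $e_j=ku_j$. Lemma \ref{lem:basis} remains true with $e_j$ in place of $u_j$. We have $I=\spn(e_0,\bar e_2,\bar e_3)$ and $\Pi^\C=\spn(e_1,\bar e_1)$. After adjusting a phase by $\exp(\R J)$,
\begin{equation}\label{eq:frame}
\begin{gathered}
L=|L|\bar e_3,\qquad L'=\theta L-\kappa|L|\bar e_2,\qquad L''\equiv\kappa\lambda|L|\bar e_1\pmod I,\\
F=F_0e_0+F_2\bar e_2+F_3\bar e_3 .
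\end{gathered}
\end{equation}
Here $\kappa,\lambda,F_0$ do not vanish, $\theta=\partial\log|L|^2$, and $\db\theta=|\kappa|^2$. Moreover
$$F'\wedge L-F\wedge L'=|L|\big((F'-\theta F-\kappa F_3\bar e_2)\wedge\bar e_3+\kappa F_0\,e_0\wedge\bar e_2\big)$$
is the image of $\sqrt3\,\Xi_1$ under $ge^{zY}$. It is therefore a multiple of $e_0\wedge\bar e_2+e_1\wedge\bar e_3$, and so
\begin{equation}\label{eq:F'}
F'\equiv\theta F+\kappa(F_0e_1+F_3\bar e_2)\pmod L .
\end{equation}

Write $x=we_1+\bar w\bar e_1$ and $\varepsilon=\lambda F_2/F_0$. Then $p=\kappa F_0\bar w$ and $q=\kappa\lambda|L|w$, and (\ref{eq:m}) gives
$$m=wm_1+\bar wm_2,\qquad m_1=\bar\kappa e_0,\qquad m_2=\bar\varepsilon e_0-\bar\lambda\bar e_2 .$$
The complexified tangent space of $C(g)$ is spanned by $e_1,\bar e_1,m,\bar m$. We have $\nu=\spn(L,n)$, where
$$n=\kappa F_0|L|\,n_0\equiv qF-pL'\pmod L,\qquad n_0=\lambda we_0+(\kappa\bar w+\varepsilon w)\bar e_2 .$$
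Set $\partial_p=(\kappa F_0)^{-1}\partial_{\bar w}$. Since $m\in I$, we have $\bar Zp=\bar Zq=0$. So $\bar Z$ and $\partial_p$ are the coordinate vector fields dual to $d\bar z$ and $dp$ in the coframe $dz,d\bar z,dp,dq$. In particular they commute.

A real normal field $V$, extended to $C(g)$ with homogeneity one, is equivalent to the pair of complex functions $a=V\cdot L$ and $b=V\cdot n$.

\begin{proposition}\label{prop:lin}
The equation $DV=0$ is equivalent to
\begin{equation}\label{eq:sys}
\partial_pb+(Z-\theta)a=0,\qquad \bar Zb=\kappa F_0\,\bar m\cdot\partial_w(am).
\end{equation}
It implies
\begin{equation}\label{eq:star}
\bar Z(Z-\theta)a+\partial_{\bar w}\big(\bar m\cdot\partial_w(am)\big)=0 .
\end{equation}
Conversely, every even solution $a$ of (\ref{eq:star}) comes from a unique even $V\in\ker D$.
\end{proposition}

\begin{proof}
In the frame $e_j$,
$$\lambda w\,\Xi_2+(\kappa\bar w+\varepsilon w)\,\Xi_3=n_0\wedge\bar e_1+\bar m\wedge\bar e_3,\qquad
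\Xi_1=\frac{m\wedge n_0}{|m|^2}+e_1\wedge\bar e_3 .$$
These two elements and their conjugates are independent, so they span the complexification of the space in Lemma \ref{lem:tangent}. Hence $DV=0$ is equivalent to
$$(\partial_pV)\cdot n+(ZV)\cdot L=0,\qquad (\bar ZV)\cdot n=\kappa F_0|m|^2\,\partial_wa .$$
We have $\partial_pn=\kappa|L|\bar e_2=\theta L-L'$, which turns the first equation into the first one in (\ref{eq:sys}). Since $n\equiv qF-pL'$ modulo $L$, we have $\bar Zn\in\C L$. Since $n\cdot e_3=0$, (\ref{eq:frame}) gives $\bar Zn\cdot e_3=-n\cdot\db e_3=\bar\kappa\,n\cdot e_2$. Thus $\bar Zn=\kappa F_0(m_1\cdot\bar m)L$, which gives the second equation in (\ref{eq:sys}).

Applying $\partial_p$ to the second equation and using the first, we get (\ref{eq:star}). For the converse, note that $\partial_{\bar w}$ maps the functions of homogeneity two which are odd in $w$ bijectively to the even functions of homogeneity one. So the first equation in (\ref{eq:sys}) determines $b$, and (\ref{eq:star}) then implies the second.
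\end{proof}

Expand $a$ along the rulings as
$$a=\sum_ja_j\,w^j\bar w^{1-j},\qquad w^j\bar w^{1-j}=|w|\,(w/|w|)^{2j-1}.$$
Here $j\in\mathbb Z$ if $V$ is odd, and $j\in\mathbb Z+\frac12$ if $V$ is even. The function $a$ transforms as a section of $\cO(3)$, and $q$, which is linear in $w$, as a section of $\cO(-1)$. So $a_j$ is a section of a line bundle of degree $2j+2$ over $\CP^1$, with pointwise norm $|a_j|/|L|$. The operators $Z-\theta$ and $\bar Z$ induce the two components $\nabla$ and $\bar\nabla$ of a unitary connection on it.

Set $c_j=a_{j-1}m_1+a_jm_2$, so that $am=\sum c_jw^j\bar w^{2-j}$. Then (\ref{eq:star}) becomes
\begin{equation}\label{eq:modes}
-\bar\nabla\nabla a_j=(2-j)\big((j+1)\,c_{j+1}\cdot\bar m_1+j\,c_j\cdot\bar m_2\big).
\end{equation}

\subsection{Odd deformations}

\begin{proposition}\label{prop:odd}
For every $g\in G$, the odd part of $\ker D$ on $A(g)$ has dimension 34, and consists of the variation fields of the family $\cA$.
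\end{proposition}

\begin{proof}
The variation fields are odd, and they span 34 dimensions by Proposition \ref{prop:stab}. The system (\ref{eq:sys}) is complex linear. So it suffices to bound the complex dimension of its odd solutions by 17.

\smallskip
\noindent\emph{Step 1: $a$ is linear on each ruling.}
For $j=2$, (\ref{eq:modes}) and integration by parts give $\nabla a_2=0$. Then $\bar a_2$ is a holomorphic section of a line bundle of degree $-6$, so $a_2=0$.

For $j\neq2$, multiply (\ref{eq:modes}) by $\bar a_j/((2-j)|L|^2)$ and integrate over $\CP^1$. Sum separately over $j\ge3$ and over $j\le-1$. In the first sum $c_3=a_3m_2$, and in the second sum $c_0$ has coefficient zero. We obtain
$$\sum_{j\ge3}\frac{\|\nabla a_j\|^2}{2-j}=\sum_{j\ge3}j\,\|c_j\|^2,\qquad
\sum_{j\le-1}\frac{\|\nabla a_j\|^2}{2-j}=\sum_{j\le-1}j\,\|c_j\|^2 .$$
In each identity the two sides have opposite signs, so all these $c_j$ vanish. Since $m_1$ and $m_2$ are independent, $a=a_1w+a_0\bar w$.

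\smallskip
\noindent\emph{Step 2: the possible $a$ form a space of complex dimension at most 12.}
The function $\bar Za$ is also linear on the rulings. So there is a unique section $h$ of $\C^8\otimes\cO(3)$, with values in $\spn(e_1,\bar e_1,\bar e_0,e_2)$, such that $x\cdot h=a$ and $m\cdot h=-\bar Za$. It satisfies
$$h\cdot L=0,\qquad x\cdot\db h=0,$$
and its $\Pi^\C$-component is $h_\Pi=a_1\bar e_1+a_0e_1$.

Write $\nabla h=\partial h-\theta h$. Applying $Z$ to $x\cdot\db h=0$ gives $x\cdot\nabla\db h=\bar m\cdot\db h$. Also $\db\nabla h=\nabla\db h-|\kappa|^2h$. Since $\bar Z\bar m\perp\bar I$, we have
$$\bar Z\bar m\cdot h=-\bar m\cdot\db h_\Pi=\bar m\cdot c_1 .$$
Therefore
$$\bar Z(Z-\theta)a=\bar Z(-\bar m\cdot h+x\cdot\nabla h)=-\bar m\cdot c_1-m\cdot\nabla h-|\kappa|^2a .$$
By (\ref{eq:star}), the left hand side equals $-\bar m\cdot c_1-\bar m_1\cdot(2a_1wm_1+\bar wc_1)$. Comparing the two expressions gives $m\cdot\nabla h=a_1\,m\cdot\bar m_1$ for all $x$. That is,
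\begin{equation}\label{eq:E1}
\nabla h\cdot\bar e_2=0,\qquad \nabla h\cdot e_0=\kappa\,h\cdot e_1 .
\end{equation}
For any smooth $h$ with $h\cdot L=0$, (\ref{eq:frame}) and (\ref{eq:F'}) give
\begin{gather*}
\partial h\cdot L'=-\kappa|L|\,\nabla h\cdot\bar e_2,\\
\partial h\cdot F-h\cdot F'=F_0(\nabla h\cdot e_0-\kappa\,h\cdot e_1)+F_2\,\nabla h\cdot\bar e_2 .
\end{gather*}
So (\ref{eq:E1}) is equivalent to
\begin{equation}\label{eq:E2}
\partial h\cdot L'=0,\qquad \partial h\cdot F=h\cdot F' .
\end{equation}

These equations have holomorphic coefficients. Hence $\db h$ satisfies (\ref{eq:E2}), and therefore also (\ref{eq:E1}). As $\db h$ is orthogonal to $\Pi$ and $L$, we can write $\db h=y_1+\bar y_2$ with $y_1\in I$ and $y_2\in\spn(e_0,\bar e_2)$. Since $\nabla y_1\in I^\perp$, (\ref{eq:E1}) says that $\nabla\bar y_2$ is orthogonal to $e_0$ and $\bar e_2$. Taking conjugates, $\db(y_2/|L|^2)\in\C L$.

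Thus $y_2/|L|^2$ is a holomorphic section of $(I/\C L)\otimes\cO(-3)\otimes T^*\CP^1$. The bundle $I/\C L$ is $\cO(-1)\oplus\cO(-3)$, with summands spanned by $L'$ and $F$. So $y_2=0$ and $\db h\in I$.

It follows that $h\cdot L'$ and $h\cdot F$ are holomorphic sections of $\cO(4)$ and $\cO(6)$. By (\ref{eq:E2}), their derivatives are $h\cdot L''$ and $2h\cdot F'$. They therefore determine the pairing of $h$ with $I^\perp$, and hence $h$ and $a$. This gives the bound $5+7=12$.

\smallskip
\noindent\emph{Step 3: the solutions with $a=0$.}
Here (\ref{eq:sys}) reads $\partial_pb=\bar Zb=0$. By homogeneity, $b=b_0(z)q^2$ with $b_0$ holomorphic. Since $b$ transforms as a section of $\cO(2)$, we get $b_0\in H^0(\cO(4))$. This space has complex dimension 5, and $12+5=17$.
\end{proof}

\subsection{Even deformations}

For $t>0$, let $g_t$ multiply $u_1,\bar u_2$ by $t$, multiply $u_2,\bar u_1$ by $t^{-1}$, and fix $u_0,u_3,\bar u_0,\bar u_3$. By Lemma \ref{lem:basis}, $g_t\in G$.

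\begin{proposition}\label{prop:even}
For some $t>1$, $\ker D$ on $A(g_t)$ contains a nonzero even field.
\end{proposition}

\begin{proof}
For $g_t$ we have $F\in U$ and $L\in\bar U$. Hence $F_2=F_3=0$ and $m_1\cdot\bar m_2=0$, so the equations (\ref{eq:modes}) decouple. With $s=|z|^2$, set
\begin{align*}
R_0&=|L|^2=|F|^2=1+3t^2s+3t^{-2}s^2+s^3,\\
R_1&=|L\wedge L'|^2=3t^2+12t^{-2}s+18s^2+12t^2s^3+3t^{-2}s^4 .
\end{align*}
Then $|\kappa|^2=R_1/R_0^2$. From $6=F'\cdot L''=\kappa^2\lambda F_0|L|$ we get $|\lambda|^2=36R_0^2/R_1^2$ and $|q|^2=36|w|^2R_0/R_1$. Since $Z|w|=Z\bar q=0$, it follows that $Zq=q\,\partial\log(R_0/R_1)$.

We look for a solution in the mode $j=\frac32$, namely $a=\phi\,q^2/|w|$ with $\phi$ a smooth section of $\cO(5)$. Put $\varpi=R_1^2/R_0$ and $\phi=\varpi\chi$. Then (\ref{eq:modes}) reads
\begin{equation}\label{eq:ODE}
-\db(\varpi\,\partial\chi)=\tfrac14(5|\kappa|^2+3|\lambda|^2)\,\varpi\chi .
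\end{equation}
This is the Euler--Lagrange equation of the rotation invariant quadratic form
$$\mathcal Q_t(\phi)=\int_\C\Big(|\partial\chi|^2-\tfrac14(5|\kappa|^2+3|\lambda|^2)|\chi|^2\Big)\varpi .$$
Restrict $\mathcal Q_t$ to the sections with $\phi(e^{i\vartheta}z)=e^{-i\vartheta}\phi(z)$. Let $\Lambda(t)$ be its lowest eigenvalue with respect to a fixed rotation invariant $L^2$ norm. It is continuous in $t$.

For $t=1$ we have $\varpi=9(1+s)^5$, and the potential in (\ref{eq:ODE}) is $\frac{27}4(1+s)^{-2}$. The function $\chi_0=\bar z(1+s)^{-6}$ corresponds to a smooth section, and
$$-\db(\varpi\,\partial\chi_0)=12(1+s)^{-2}\varpi\chi_0 .$$
Any admissible $\chi$ equals $v\chi_0$ for a smooth rotation invariant function $v$ on $\CP^1$. Integrating by parts,
$$\mathcal Q_1(\phi)=\int_\C\Big(|\partial v|^2+\tfrac{21}4(1+s)^{-2}|v|^2\Big)|\chi_0|^2\varpi .$$
Hence $\Lambda(1)>0$.

For large $t$, put $\zeta=\sqrt3\,tz$. On compact sets in $\zeta$, we have $R_0\to1+|\zeta|^2$ and $R_1/(3t^2)\to1$. Take $\chi=\bar\zeta\,\psi(|\zeta|)$ with $\psi$ real and compactly supported. Dropping the negative term containing $|\lambda|^2$, we get
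$$\limsup_{t\to\infty}\frac{\mathcal Q_t(\phi)}{9t^4}\le\int_\C\Big(|\partial_\zeta\psi|^2-\frac{5\psi^2}{4(1+|\zeta|^2)^2}\Big)\frac{|\zeta|^2}{1+|\zeta|^2}.$$
A logarithmic cutoff $\psi$, equal to $1$ on the unit disc, has arbitrarily small Dirichlet energy and makes the right hand side negative. So $\Lambda(t)<0$ for large $t$.

Thus $\Lambda(t)=0$ for some $t>1$. The corresponding eigensection solves (\ref{eq:ODE}), and Proposition \ref{prop:lin} gives the required field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Propositions \ref{prop:stab} and \ref{prop:closed}, the map $G/H\to\cM$ is a proper immersion whose fibers have exactly two points. Its image $\cA$ is therefore closed, and is a manifold of dimension 34 doubly covered by $G/H$.

By Proposition \ref{prop:odd} and Lemma \ref{lem:Kur}, all odd elements of $\ker D$ are unobstructed, and $\cA$ is open in $\cM^{\rm sym}$. It is also closed and connected, which proves 1.

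The operator $D$ on $A(g)$ depends real analytically on $g$, and $\dim\ker D\ge34$ for all $g$. So the set where $\dim\ker D>34$ is a real analytic subset of $\cA$. It does not contain $A_3$. Outside this set Lemma \ref{lem:Kur} applies, which proves 2.

Suppose that all infinitesimal deformations of all $A(g_t)$ with $t\ge1$ were unobstructed. By Lemma \ref{lem:Kur}, $\dim\ker D$ would be constant in $t$, and hence equal to 34. This contradicts Propositions \ref{prop:odd} and \ref{prop:even}, and proves 3.
\end{proof}

\section*{Appendix}
\appendix

\section{The summand $\Lambda^2_7$}\label{app:basis}

We prove Lemma \ref{lem:basis}. Let $V_n$ be the complex irreducible representation of ${\rm SU}(2)$ of dimension $n+1$, and let $W_k$ be the real irreducible one of odd dimension $k$. By the Clebsch--Gordan formula,
$$\Lambda^2U\cong\Lambda^2\bar U\cong V_4\oplus V_0,\qquad U\wedge\bar U\cong V_6\oplus V_4\oplus V_2\oplus V_0 .$$
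By \cite[Lemma C.3]{K2}, $\spin(7)\cong W_1\oplus W_3\oplus 2W_5\oplus W_7$ with $W_1=\R J$. Hence $\Lambda^2_7\cong W_5\oplus2W_1$.

The summand $2W_1$ consists of the invariant 2-forms orthogonal to $J$. Its complexification is spanned by the invariants $\Xi_3\in\Lambda^2\bar U$ and $\bar\Xi_3\in\Lambda^2U$.

The element $J$ acts on the summand $W_5$ by a skew ${\rm SU}(2)$-equivariant map. This map is zero because $W_5$ is of real type. So $W_5\otimes\C$ is the copy of $V_4$ in $U\wedge\bar U$. Its highest weight vector is $\Xi_1$, and $Y\Xi_1=-2\Xi_2$, $Y\Xi_2=-\sqrt3\,\Xi_0$. The two remaining weight vectors are $\bar\Xi_2$ and $\bar\Xi_1$. \qed

\section{Eigenspaces of $D$ on $A_3$}\label{app:spec}

We prove Lemma \ref{lem:spec}. We use the left invariant orthonormal frames of \cite[Section 4]{K2}. The tangent frame is $(X_1,X_2,X_3)=(E_1/\sqrt7,E_2/\sqrt7,E_3)$, where $E_1,E_2,E_3$ is the standard orthonormal frame of the unit sphere ${\rm SU}(2)$. The normal frame is $\eta_1,\dots,\eta_4$. Identify the field $\sum\sigma_j\eta_j$ with the pair $(\sigma_1+i\sigma_2,\ \sigma_3-i\sigma_4)$. The tables in \cite[Lemma 4.1]{K2} then give
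$$D=\begin{pmatrix}iX_3-\frac87&-iX_1+X_2\\ -(iX_1+X_2)&-iX_3+4\end{pmatrix}.$$

Let $\varphi_k=\langle\rho_n(\cdot)v^{(n)}_k,u\rangle$, $0\le k\le n$, be the matrix coefficients of $V_n$ associated with a vector $u\in V_n$. By \cite[Lemma A.1]{K2},
\begin{gather*}
iX_3\varphi_k=(2k-n)\varphi_k,\qquad (-iX_1+X_2)\varphi_k=i\mu_k\varphi_{k+1},\qquad (iX_1+X_2)\varphi_{k+1}=i\mu_k\varphi_k,
\end{gather*}
where $\mu_k^2=\frac47(k+1)(n-k)$. By the Peter--Weyl theorem, $D$ is the sum of the following blocks, each with complex multiplicity $d=n+1$.
\begin{itemize}
\item On $(\varphi_0,0)$ it is the scalar $-n-\frac87$.
\item On $(0,\varphi_n)$ it is the scalar $4-n$.
\item On the span of $(\varphi_{k+1},0)$ and $(0,\varphi_k)$, where $0\le k<n$, it is
$$\begin{pmatrix}r-\frac17&i\mu_k\\-i\mu_k&5-r\end{pmatrix},\qquad r=2k+1-n,\qquad \mu_k^2=\frac{d^2-r^2}7 .$$
\end{itemize}
In the last case $|r|\le d-2$ and $r\equiv d\pmod2$, and the two eigenvalues are distinct.

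Such a $2\times2$ block has eigenvalue $0$ exactly when $d^2=49-6(r-3)^2$, that is, when $(d,r)=(7,3)$ or $(5,1)$. It has eigenvalue $4$ exactly when $d^2=25-6(r-3)^2$, that is, when $(d,r)=(5,3)$. The scalar $4-n$ equals $0$ for $d=5$, and equals $4$ for $d=1$. Hence
$$\dim\ker D=2(7+5+5)=34,\qquad\dim\ker(D-4)=2(5+1)=12 .$$
\qed

\end{document}
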